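\documentclass[12pt,reqno]{amsart}

\def\ri{\mathrm{i}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\fR{{\mathfrak R}}
\def\calA{\mathcal A}
\def\calB{\mathcal B}
\def\calC{\mathcal C}
\def\calE{\mathcal E}
\def\calL{\mathcal L}
\def\calP{\mathcal P}
\def\calQ{\mathcal Q}
\def\calX{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem{nex}{Example}
\numberwithin{nex}{section}

\begin{document}
\title[Boussinesq Flows for Legendrian Curves]{A Scalar Derivation of the
Boussinesq Flows\\ for Legendrian Curves in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calini and Ivey showed that every system in the Boussinesq hierarchy is induced
by an $SU(2,1)$-invariant flow for Legendrian curves in the 3-sphere. We give a
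short proof in which the matrix compatibility equations for a moving frame are
replaced by one identity between scalar differential operators, evaluated on a
constant and on a linear function. We then deduce their realization of the
Kaup--Kupershmidt hierarchy by arclength-parametrized curves.
\end{abstract}
\maketitle

\section{Introduction}
When a curve in a homogeneous space moves by an invariant flow, its differential
invariants satisfy a system of evolution equations. The usual way to find this
system is to equate the mixed partial derivatives of a moving frame. That method
computes the velocity of the whole frame, although only the velocities of the
invariants are wanted. If the invariants are the coefficients of a scalar linear
ODE satisfied by the curve, one can instead differentiate the ODE. This situation
is familiar from centroaffine geometry.

\begin{nex}
A plane curve with $\det(\gamma,\gamma')=1$ satisfies $\gamma''+\kappa\gamma=0$
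for some function $\kappa$. Differentiating this equation along the flow
$\gamma_t=a\gamma'-\tfrac12a'\gamma$ gives
$\kappa_t=\tfrac12a'''+2\kappa a'+\kappa'a$. The choice $a=-\kappa$ is Pinkall's
realization of the KdV equation \cite{P}.
\end{nex}

\begin{nex}
A curve in $\R^3$ with $\det(\gamma,\gamma',\gamma'')=1$ is annihilated by a
third-order operator. Calini, Ivey and Mar\'{\i} Beffa \cite{CIM} identified it
with the Boussinesq Lax operator, and obtained curve flows for the whole
hierarchy. Terng and Wu \cite{TW} treated curves in $\R^n$.
\end{nex}

\subsection*{The pseudoconformal 3-sphere}
Give $\C^3$ the Hermitian form
\[
\ip{\mathbf z}{\mathbf w}=-z_0\overline{w_0}+z_1\overline{w_1}+z_2\overline{w_2}.
\]
Its null lines make up a sphere $S^3\subset\C P^2$, on which $SU(2,1)$ acts
preserving a contact structure. Building on work of Musso \cite{M}, Calini and
Ivey \cite{CI} attached two invariants $k,\ell$ to a parametrized Legendrian
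curve in this sphere. Their main theorem \cite[Theorem 5]{CI} exhibits flows
under which $(-k,\ell)$ evolves by any given member of the Boussinesq hierarchy.
A companion result \cite[Theorem 9]{CI} realizes the Kaup--Kupershmidt hierarchy
on curves with $\ell=1$.

The proof in \cite{CI} adapts a frame by successive reductions, and then solves
an $\mathfrak{su}(2,1)$-valued compatibility equation entry by entry. Two
auxiliary entries of the frame velocity, of orders three and four in the velocity
of the curve, must be found and substituted back before the Boussinesq operator
appears. Musso and Salis \cite{MS} later obtained the variation of $\ell$ from
the same matrix equation.

Here we reprove both results (Theorems \ref{bouthm} and \ref{KKthm}) without the
frame reductions, the matrix equation or the auxiliary entries. A suitable lift
$\Gamma$ of the curve satisfies $\calL\Gamma=0$ and $\Gamma_t=\calA\Gamma$ for
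scalar operators of orders three and two. It follows that
$\calL_t=\calC\calL-\calL\calA$, where $\calC$ can be read off from the leading
terms. Since $\calL_t$ has order at most one, it is enough to apply this identity
to a constant and to a linear function.

The ingredients are not new. Identities of the form
$\calL_t=\calC\calL-\calL\calA$ underlie Adler's description \cite{A} of the
second Hamiltonian structure for scalar Lax equations. The operator $\calL$ is
the Boussinesq Lax operator in the form used in \cite{DGU}, with one potential
imaginary. The normalization of the lift by its Wronskian is that of \cite{MS},
and the variation of the Wronskian is computed as in \cite{CIM}. Our contribution
is to combine these into a derivation short enough to be written out in full. No
result from these papers is assumed.

\subsection*{Outline}
In \S2 we obtain the scalar equation of a Legendrian curve. In \S3 we
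differentiate it and prove the two theorems. In \S4 we comment on the role of the
Hermitian form.

\section{Pseudoconformal Geometry of Legendrian Curves}
All maps are smooth, $x$ ranges over an interval, and both a prime and $D$ denote
$\partial/\partial x$. We use the terminology of \cite{CI}.

\begin{defn}
An {\em L-curve} is a regular curve in $S^3$ whose lifts $Z$ to
$\C^3\setminus\{0\}$ satisfy $\ip{Z'}{Z}=0$. A {\em normalized framing} is a
triple $(\Gamma,T,N)$ of determinant one, with $\Gamma$ a lift, such that
\begin{gather}
\ip\Gamma\Gamma=\ip\Gamma T=\ip NT=\ip NN=0,\quad \ip TT=1,\quad
\ip N\Gamma=\ri,\label{null}\\
\Gamma'=T,\qquad T'=\ri N+k\Gamma,\qquad N'=\ell\Gamma-\ri kT\label{frenet}
\end{gather}
for real functions $k,\ell$, the {\em invariants} of the curve.
\end{defn}

Put $u=-k$ and $v=\ell$. Then \eqref{frenet} says precisely that $T=\Gamma'$,
$N=-\ri(\Gamma''+u\Gamma)$ and
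\begin{equation}\label{ode}
\calL\Gamma=0,\qquad\text{where}\quad \calL=D^3+2uD+w,\quad w=u'-\ri v.
\end{equation}
In the same way, \eqref{null} and the determinant condition amount to
\begin{equation}\label{gram}
\begin{gathered}
\ip\Gamma\Gamma=\ip{\Gamma'}\Gamma=\ip{\Gamma''}{\Gamma'}=0,\qquad
\ip{\Gamma'}{\Gamma'}=-\ip{\Gamma''}{\Gamma}=1,\\
\ip{\Gamma''}{\Gamma''}=2u,\qquad \det(\Gamma,\Gamma',\Gamma'')=\ri.
\end{gathered}
\end{equation}
These equations are all that we need in \S3. For completeness we show that such a
lift always exists (compare \cite[\S3]{MS}).

\begin{prop}\label{lift}
Each L-curve has a normalized framing, unique up to a cube root of unity.
\end{prop}
\begin{proof}
Let $Z$ be a lift. Since $Z'$ is orthogonal to the null vector $Z$ and not
proportional to it, $\sigma=\ip{Z'}{Z'}=-\ip{Z''}{Z}$ is positive. The Gram
matrix of $Z,Z',Z''$ is anti-triangular, and its determinant gives
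$|\det(Z,Z',Z'')|^2=\sigma^3$. Multiplying $Z$ by a function $\lambda$ multiplies
$\det(Z,Z',Z'')$ by $\lambda^3$. So there is a lift $\Gamma$ with
$\det(\Gamma,\Gamma',\Gamma'')=\ri$, unique up to a cube root of unity, and it has
$\sigma=1$.

As the determinant is constant, $\Gamma'''=-2u\Gamma'-w\Gamma$ for some complex
functions $u,w$. Differentiating $\ip{\Gamma''}{\Gamma}=-1$ three times now gives,
in turn, $\ip{\Gamma''}{\Gamma'}=0$, $\ip{\Gamma''}{\Gamma''}=2u$ and $\Re w=u'$.
Thus \eqref{ode} and \eqref{gram} hold with $u$ and $v$ real.
\end{proof}

\section{Deformations of L-curves}
Throughout this section $\gamma(x,t)$ is a family of L-curves, with a normalized
framing that is smooth in $(x,t)$. We write
\[
\Gamma_t=f\Gamma+gT+hN,\qquad a=\Re g,\qquad b=-\tfrac12h.
\]
We first check that $a$ and $b$ determine the velocity.

\begin{prop}\label{velocity}
The function $b$ is real, and $\Gamma_t=\calA\Gamma$ for $\calA=pD^2+qD+r$, where
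\begin{equation}\label{pqr}
p=2\ri b,\qquad q=a-\ri b',\qquad r=-a'+\ri c,\qquad c=\tfrac13(b''+8ub).
\end{equation}
\end{prop}
\begin{proof}
Write $\Gamma_t=p\Gamma''+q\Gamma'+r\Gamma$, so that $p=-\ri h=2\ri b$ and $q=g$.
By \eqref{ode},
\begin{align*}
\Gamma_t'&\equiv(p'+q)\Gamma''+(q'+r-2up)\Gamma' &&\text{modulo }\Gamma,\\
\Gamma_t''&\equiv(p''+2q'+r-2up)\Gamma'' &&\text{modulo }\Gamma,\Gamma'.
\end{align*}
Differentiating the constants $\ip\Gamma\Gamma$, $\ip{\Gamma'}\Gamma$ and
$\det(\Gamma,\Gamma',\Gamma'')$ in $t$, and using \eqref{gram}, we therefore get
\[
\Re p=0,\qquad \overline q-q=p',\qquad 3r+3q'+p''-4up=0.
\]
The first equation makes $b$ real, the second gives $q$, and the third gives $r$.
\end{proof}

The second Hamiltonian operator of the Boussinesq system (see \cite{W}) is
\[
\calP=\begin{pmatrix}D^3+2uD+u'&3vD+2v'\\ 3vD+v'&\calB\end{pmatrix},
\]
where
\[
\calB b=\tfrac13b^{(5)}+\tfrac53\big(ub'''+(ub)'''\big)
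-\big(u''b'+(u''b)'\big)+\tfrac{16}3u(ub)'.
\]
Since $c'''+2uc'=\tfrac13b^{(5)}+\tfrac23ub'''+\tfrac83(ub)'''+\tfrac{16}3u(ub)'$
and $(ub)'''-ub'''=u'''b+3u''b'+3u'b''$, we may also write
\begin{equation}\label{Bshort}
\calB b=c'''+2uc'-(2u'''b+5u''b'+3u'b'').
\end{equation}

\begin{prop}\label{evolution}
The invariants $u=-k$ and $v=\ell$ of the family satisfy
\begin{equation}\label{uvflow}
\begin{bmatrix}u\\ v\end{bmatrix}_t=\calP\begin{bmatrix}a\\ b\end{bmatrix}.
\end{equation}
\end{prop}
\begin{proof}
Differentiating \eqref{ode} in $t$ gives $(\calL_t+\calL\calA)\Gamma=0$, where
$\calL_t=2u_tD+w_t$. By the Leibniz rule,
\[
\calL\calA-\calA\calL=3p'D^4+3(p''+q')D^3+(\text{terms of order at most two}).
\]
Set $\calC=\calA+3p'D+3(p''+q')$. Then $\calL_t+\calL\calA-\calC\calL$ has order
at most two and annihilates $\Gamma$. Because $\Gamma,\Gamma',\Gamma''$ are
linearly independent, this operator is zero:
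\begin{equation}\label{key}
2u_tD+w_t=\calC\calL-\calL\calA.
\end{equation}

Apply \eqref{key} to the function $1$. This gives $w_t=\calC w-\calL r$, which by
\eqref{pqr} reads
\[
w_t=2\ri bw''+(a+5\ri b')w'+3(a'+\ri b'')w-r'''-2ur'.
\]
Since $w=u'-\ri v$ and $\Im r=c$, the imaginary part is, by \eqref{Bshort},
\[
-v_t=-v'a-3va'-\calB b.
\]

Next apply \eqref{key} to $y=x-x_0$, for which $\calL y=2u+wy$ and
$\calA y=q+ry$. Evaluating at the arbitrary point $x_0$, we obtain
\[
2u_t=\calC(2u)+2pw'+3p'w-(q'+3r)''-2u(q'+r).
\]
The real parts of the five terms on the right are $2u'a+4ua'$, $4v'b$, $6vb'$,
$2a'''$ and $0$. Hence
\[
u_t=a'''+2ua'+u'a+3vb'+2v'b.\qedhere
\]
\end{proof}

In the variables $k,\ell,a,h$, the system \eqref{uvflow} is that of
\cite[Proposition 4]{CI}:
\begin{equation}\label{klflow}
\begin{aligned}
k_t&=-a'''+2ka'+k'a+\tfrac32\ell h'+\ell'h,\\
\ell_t&=3\ell a'+\ell'a-\tfrac16h^{(5)}+\tfrac53kh'''+\tfrac52k'h''\\
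&\qquad+(\tfrac32k''-\tfrac83k^2)h'+(\tfrac13k'''-\tfrac83kk')h.
\end{aligned}
\end{equation}

\begin{nex}[Boussinesq System]
For $a=0$ and $b=\tfrac12$ we have $\calC=\calA=\ri(D^2+\tfrac43u)$. Then
\eqref{key} is the Lax form $\calL_t=[\calA,\calL]$ of the system $u_t=v'$,
$v_t=\tfrac13u'''+\tfrac83uu'$.
\end{nex}

\begin{nex}[KdV Reduction]
For $h=0$ and $\ell=0$, the system reduces to $k_t=-(D^3-2kD-k')a$. If $-a'$ is a
vector field of the KdV hierarchy, the right-hand side is by definition the next
one. This is \cite[Theorem 6]{CI}.
\end{nex}

As in \cite{CI,W}, the $n$th system of the {\em Boussinesq hierarchy} is
$[u,v]^T_t=\calP G_n$, where
\[
G_0=\begin{bmatrix}1\\0\end{bmatrix},\quad
G_1=\begin{bmatrix}0\\ \tfrac12\end{bmatrix},\quad
G_{n+2}=\calQ^{-1}\calP G_n,\quad
\calQ=\begin{pmatrix}0&D\\ D&0\end{pmatrix}.
\]

\begin{thm}[Calini--Ivey]\label{bouthm}
For each $n\ge0$, the flow for L-curves with $[a,-\tfrac12h]^T=G_n$ induces the
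$n$th system of the Boussinesq hierarchy for $u=-k$ and $v=\ell$.
\end{thm}
\begin{proof}
Put $[a,b]^T=G_n$ in \eqref{uvflow}.
\end{proof}

\subsection{Arclength-parametrized curves and the Kaup--Kupershmidt hierarchy}
An L-curve is {\em arclength-parametrized} if $\ell=1$ identically. Put $s=-2k$
and $\rho=s''+2s^2$. The Kaup--Kupershmidt hierarchy $s_t=K_j$ is defined (see
\cite{CI,W}) by
\[
K_0=s',\qquad K_1=s^{(5)}+5ss'''+\tfrac{25}2s's''+5s^2s',
\]
and the recursion
\begin{equation}\label{KKrec}
K_{j+2}=\fR_+K_j+K_1L_j+\tfrac12s'M_j,\qquad L_j'=K_j,\quad M_j'=\rho K_j.
\end{equation}
Here $L_j,M_j$ are the local antiderivatives called for by the recursion operator,
whose differential part is
\begin{multline*}
\fR_+=D^6+6sD^4+18s'D^3+(\tfrac{49}2s''+9s^2)D^2+(\tfrac{35}2s'''+30ss')D\\
+\tfrac{13}2s^{(4)}+\tfrac{41}2ss''+\tfrac{69}4(s')^2+4s^3.
\end{multline*}

\begin{thm}[Calini--Ivey]\label{KKthm}
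For $j\ge0$, consider the flow for L-curves with\footnote{The coefficient of
$\Gamma$ in $\Gamma_t$ need not be prescribed, since Proposition \ref{velocity}
forces $f=-a'-\tfrac{\ri}6(sh+h'')$. This coefficient in \cite[Theorem 9]{CI}, and
the leading term of $K_1$ there, are misprinted in the arXiv version. Our $s$ is
called $u$ in that theorem.}
\[
h=L_j,\qquad a=\tfrac1{18}\big[M_j+(D^4+5sD^2+\tfrac52s'D+\rho)L_j\big].
\]
At any time at which the curve is arclength-parametrized,
\[
\ell_t=0,\qquad s_t=\tfrac19K_{j+2}-3K_j.
\]
\end{thm}
\begin{proof}
Let $\calX=sD+\tfrac12s'$, $\calE=D^3+\calX$ and $m=\rho L_j+M_j$, so that
\[
18a=(D^3+5\calX)K_j+m,\qquad m'=\rho'L_j+2\rho K_j.
\]
Then
$18a'=h^{(5)}+5sh'''+\tfrac{15}2s'h''+(\tfrac92s''+4s^2)h'+\rho'h$, and
\eqref{klflow} with $\ell=1$ becomes $\ell_t=0$, $s_t=2\calE a-3K_j$.

It remains to show that $\calE(18a)=K_{j+2}$. This is the factorization of the
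recursion operator due to Fuchssteiner and Oevel \cite{FO}, which we verify.
Since $\calE\rho=K_1$,
\begin{align*}
\calE m&=(D^2+s)m'+\tfrac12s'm\\
&=K_1L_j+\tfrac12s'M_j+(2\rho D^2+5\rho'D+4\rho''+2s\rho)K_j.
\end{align*}
The operator in the last parentheses is
\[
(2s''+4s^2)D^2+(5s'''+20ss')D+4s^{(4)}+18ss''+16(s')^2+4s^3,
\]
while $\calE(D^3+5\calX)=D^6+\calX D^3+5D^3\calX+5\calX^2$ equals
\begin{multline*}
D^6+6sD^4+18s'D^3+(\tfrac{45}2s''+5s^2)D^2+(\tfrac{25}2s'''+10ss')D\\
+\tfrac52s^{(4)}+\tfrac52ss''+\tfrac54(s')^2.
\end{multline*}
These two operators add up to $\fR_+$, and \eqref{KKrec} completes the proof.
\end{proof}

\section{Discussion}

\subsection*{The Hermitian Form}
The derivation of \eqref{key} does not use the Hermitian form. The form serves
only to make $u,v,a,b$ real in \eqref{ode} and \eqref{pqr}, and this is what lets
us discard half of each of the two complex equations. These reality conditions can
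be expressed by formal Hermitian adjoints: \eqref{ode} gives $\calL^*=-\calL$, and
\eqref{pqr} gives
\[
\calC=2\ri bD^2+(a+5\ri b')D+2a'+\ri(c+3b'')=-\calA^*.
\]
Thus every deformation of an L-curve changes its operator by an infinitesimal
congruence, $\calL_t=-\calA^*\calL-\calL\calA$.

\subsection*{Transverse Curves}
We have not considered the flows for transverse curves in \cite{CI}. Away from
inflection points, a lift of such a curve also satisfies a third-order scalar
equation. It would be interesting to know whether this helps with the transverse
flows whose integrability is left undecided there.

\end{document}
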